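\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dt}{d.t.}

\title[Zariski equisingularity in $\C^n$ by local invariants]{Zariski equisingularity of hypersurface singularities in $\C^n$ by a minimal set of local invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zariski equisingularity, hypersurface singularities, dimensionality type}
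\subjclass[2010]{32S15, 14B05, 32S25}

\begin{document}

\begin{abstract}
We show that an analytic family of hypersurface germs in $\C^n$, with singular loci of dimension at most $s$, is generically Zariski equisingular if and only if $s+1$ explicit invariants of its members are constant. In particular, one integer suffices for isolated singularities of any dimension. No shorter semicontinuous sequence of invariants has this property. For $n\le 4$ the same invariants characterize the constancy of Zariski's dimensionality type along the parameter space. For $n\ge 5$ no invariant of the members of the family does.
\end{abstract}
\maketitle

Zariski proved in \cite{Z65} that a family of reduced plane curve germs is equisingular exactly when one integer, the order of the discriminant of a transverse projection, stays constant. For isolated hypersurface singularities of any dimension, Teissier's sequence $\mu^*$ plays this role for Whitney's conditions \cite{T73}, \cite{BS76}.

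Zariski's own notion of equisingularity in higher dimension \cite{Z71}, \cite{Z79} requires the discriminant of a generic corank one projection to be again equisingular. Numerical criteria for it are known for surfaces in $\C^3$. In the isolated case, Brian\c con and Speder \cite{BS} and Brian\c con and Henry \cite{BH} characterized it by the constancy of $\mu^*$ and of the numbers $k$ and $\varphi$ of vanishing double folds and cusps. Parusi\'nski and P\u aunescu \cite[Theorem 0.2]{PP26} treated arbitrary surface singularities in $\C^3$ by means of four integers, which form their multiplicity sequence. Their proof relies on results of \cite{PP24} that are specific to surfaces. We know of no earlier criterion of this kind in $\C^n$ for $n\ge4$.

In this paper we give a criterion for every $n$, with the least possible number of invariants. Let $f\in\C\{x_1,\dots,x_n\}$ be written in generic, not necessarily linear, coordinates. Put $F_n=f$ and let $F_{k-1}(x_1,\dots,x_{k-1})$ be the discriminant of $(F_k)_{red}$ with respect to $x_k$. The numbers
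$$m_k(f)=\mult_0F_k,\qquad e_k(f)=\mult_0F_k-\mult_0(F_k)_{red}$$
are analytic invariants, see Section \ref{sec:inv}. We call $e_k(f)$ the $k$-th \emph{excess} and $M(f)=(m_n,e_n,\dots,m_1,e_1)$ the \emph{multiplicity sequence} of $f$. The systems of coordinates that compute $M(f)$ are called \emph{minimal}. Our main result is proved in Section \ref{sec:main}.

\begin{thm}\label{thm:main}
Let $f_t(x)=f(x,t)\in\C\{x,t\}$, $t\in(\C^l,0)$, be an analytic family of hypersurface singularities in $(\C^n,0)$. Let $0\le s\le n-1$ and suppose that $\dim\sing f_0\le s$. Then the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The family is Zariski equisingular in every system of coordinates that is minimal for $f_0$.
\item The family is generically Zariski equisingular.
\item The multiplicity sequence $M(f_t)$ is constant.
\item The $s+1$ numbers $e_{s+1}(f_t),\dots,e_1(f_t)$ are constant.
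\end{enumerate}
In any such family, equisingular or not, $(e_{s+1},\dots,e_1)(f_t)\le(e_{s+1},\dots,e_1)(f_0)$ in the lexicographic order for small $t$.
\end{thm}

\begin{cor}\label{cor:isolated}
A family of isolated hypersurface singularities in $\C^n$ is generically Zariski equisingular if and only if the upper semicontinuous integer $e_1(f_t)$ is constant.
\end{cor}

For $n=3$ we recover the theorem of \cite{PP26} and find that two of its four integers suffice, see Remark \ref{rk:surfaces}. Like Massey's L\^e numbers \cite{Ma}, the invariants in (iv) are $s+1$ in number and lexicographically semicontinuous. Their number cannot be lowered.

\begin{thm}\label{thm:optimal}
Let $0\le s\le n-1$ and let $I$ be an analytic invariant, with values in $\N^r$, of the germs $f$ in $\C^n$ with $\dim\sing f\le s$. Suppose that in one-parameter families $I$ is lexicographically upper semicontinuous and its constancy implies generic Zariski equisingularity. Then $r\ge s+1$.
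\end{thm}

In Theorem \ref{thm:main}, as in \cite{PP26}, the projections preserve the parameter $t$. The definition of \cite{Z79} uses generic projections of the total space $V=f^{-1}(0)\subset\C^{n+l}$ instead. There $V$ is equisingular along $T=\{0\}\times\C^l$ if its dimensionality type is constant on $T$. We determine the dimensions in which this property can be read from the germs $f_t$.

\begin{thm}\label{thm:dt}
\begin{enumerate}
\item Let $n\le4$ and let $f_0$ be reduced. Then $V$ has constant dimensionality type along $T$ if and only if the conditions of Theorem \ref{thm:main} hold.
\item For every $n\ge5$ both implications fail, even for isolated singularities. Moreover, there is a one-parameter family of isolated singularities whose dimensionality type is constant along $T$, but is no longer constant after the base change $t=\tau^2$. Hence no invariant of the germs $f_t$ characterizes this property by its constancy.
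\end{enumerate}
\end{thm}

Part (1) is classical for $n=2$, and for $n=3$ it should be compared with \cite{PP24}. We do not discuss whether generic linear coordinates are minimal when $n\ge4$.

\section{Zariski equisingularity of hypersurface singularities in $\C^n$}\label{sec:ZE}

For background we refer to the survey \cite{Pa}. We write $x_{\le k}=(x_1,\dots,x_k)$ and $x_{<k}=x_{\le k-1}$. A \emph{family} is a series $f(x,t)=f_t(x)\in\C\{x,t\}$ with $f(0,t)\equiv0$ and $f_0\ne0$. A single germ is the case $l=0$. Germs need not be reduced, and $\sing f$ denotes the critical locus. Two germs are \emph{isomorphic} if they differ by a unit and a change of coordinates. The generalized discriminants $D^i$ are recalled in the Appendix.

The \emph{tower} of a family $f$ in the coordinates $x$ starts with $F_n=f$. Suppose that $F_k\in\C\{x_{\le k},t\}$ is regular in $x_k$. Let $W_k$ be its Weierstrass polynomial and $R_k=(W_k)_{red}$, and put
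$$m_k=\deg W_k,\qquad e_k=\deg W_k-\deg R_k,\qquad F_{k-1}=D^{e_k+1}(W_k).$$
Thus $F_{k-1}$ is the first non-zero generalized discriminant of $W_k$. It is a constant multiple of the discriminant of $R_k$, and it is a unit if and only if $\deg R_k\le1$.

\begin{defn}\label{def:ZE}
The family is \emph{Zariski equisingular} in the coordinates $x$ if every $F_k$, $1\le k\le n$, is regular in $x_k$ and either is a unit or satisfies $F_k(0,t)\equiv0$, and if $F_0$ is a unit.
\end{defn}

In this case no $F_k$ vanishes identically for $t=0$. So the tower of the family restricts to the tower of $f_0$ and has the same numbers $m_k,e_k$.

A property holds for a \emph{generic} automorphism $\varphi$ of $(\C^n,0)$ if it holds whenever $P(\varphi)\ne0$, where $P$ is some non-zero polynomial in finitely many Taylor coefficients. This notion is preserved by inversion and by composition with a fixed automorphism. Finitely many generic conditions can be met by polynomial maps $\varphi$ of bounded degree, arbitrarily close to the identity. A family is \emph{generically Zariski equisingular} if $f_t\circ\varphi$ is Zariski equisingular for generic $\varphi$.

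We often use the Puiseux theorem with parameter, see \cite[Section 2]{PP17}. It says that if the discriminant of a monic polynomial over $\C\{\rho,w\}$, $\rho\in\C$, is a power of $\rho$ times a unit, then its roots lie in some $\C\{\rho^{1/N},w\}$, and their differences are powers of $\rho^{1/N}$ times units. The next lemma is a form of Zariski's equimultiplicity theorem \cite{Z75}.

\begin{lem}\label{lem:equimult}
Suppose that the tower of a family is defined, that $F_0$ is a unit, and that $\mult_0F_k(\cdot,0)=m_k$ for all $k$. Then, after a translation $x\mapsto x+\omega(t)$ with $\omega$ analytic and $\omega(0)=0$, we have for all $k$
$$W_k\in(x_{\le k})^{m_k},\quad\text{and in particular}\quad W_k(0,x_k,t)=x_k^{m_k}.$$
If the family is Zariski equisingular, no translation is needed.
\end{lem}

\begin{proof}
We use induction on $k$. If $m_k=0$ we take $\omega_k=0$. Otherwise we translate $x_k$ so that the roots of $R_k(0,\cdot,t)$ have sum zero. This settles the case $\deg R_k=1$.

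If $\deg R_k\ge2$ then $k\ge2$, and by induction $F_{k-1}(\rho v,t)$ is $\rho^{m_{k-1}}$ times a unit for generic $v\in\C^{k-1}$. So the differences of the roots $\xi_i(\rho,t)$ of $R_k(\rho v,\cdot,t)$ are fractional powers of $\rho$ times units. The exponents are at least $1$, because $\mult_0W_k(\cdot,0)=\deg W_k$ gives $\xi_i(\rho,0)=O(\rho)$. The sum of the $\xi_i$ is also divisible by $\rho$, hence so is each $\xi_i$. As $v$ is generic, $W_k\in(x_{\le k})^{m_k}$.

In a Zariski equisingular family the conditions $F_k(0,t)\equiv0$ force $\omega_1,\omega_2,\dots$ to vanish in turn.
\end{proof}

\section{The multiplicity sequence and the excesses}\label{sec:inv}

For a non-zero germ $f$ let $M(f;x)=(m_n,e_n,\dots,m_1,e_1)$ be the numbers of its tower in the coordinates $x$. If some $F_k$ is not regular, the sequence ends with $m_k=\infty$.

\begin{defn}
The \emph{multiplicity sequence} $M(f)$ is the lexicographic minimum of $M(f;x)$ over all local systems of coordinates. Its entries are denoted by $m_k(f)$ and $e_k(f)$. A system attaining the minimum is \emph{minimal} for $f$. An automorphism $\varphi$ is \emph{minimal} for $f$ if $M(f\circ\varphi;x)=M(f)$.
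\end{defn}

By definition $M(f)$ depends only on the isomorphism class of $f$. The following proposition identifies it with the sequence of the introduction. Its proof is a specialization argument of the kind used in \cite{Z79} and \cite[Section 3.3]{PP24}.

\begin{prop}\label{prop:minimal}
\begin{enumerate}
\item All entries of $M(f)$ are finite. There is a non-zero polynomial $P$ such that $\varphi$ is minimal if and only if $P(\varphi)\ne0$.
\item If $x$ is minimal for $f$, then $x_{\le k}$ is minimal for $F_k$ and $m_k=\mult_0F_k$.
\item If $x$ is minimal for $f$ and $\varphi_\tau$ is an analytic family of automorphisms of $(\C^n,0)$ with $\varphi_0=\id$, then the tower of the family $f\circ\varphi_\tau$ has the numbers $M(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
A change of $x_{\le k}$ alone does not affect $m_n,e_n,\dots,m_{k+1},e_{k+1}$, and it acts on $F_k$ by composition. This gives (2).

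Let $A$ be the polynomial ring in the Taylor coefficients of $\varphi$. Build the tower $\mathbf F_k,\mathbf W_k$ of $f\circ\varphi\in A[[x]]$ over the fraction field of $A$, and let $c_k$ be the first non-zero coefficient of $\mathbf F_k(0,x_k)$. Weierstrass preparation divides only by $c_k$. Hence $\mathbf W_k$ and $\mathbf F_{k-1}$ have coefficients in $A[1/c_n,\dots,1/c_k]$.

We show by descending induction that $(m_n,e_n,\dots,m_k)$ is smallest exactly at those $\varphi$ where $c_n,\dots,c_k$ are non-zero, and that there $W_k=\mathbf W_k(\varphi)$. This is clear for $k=n$. Assume it for $k$. Among these $\varphi$, the excess $e_k$ is smallest exactly when $\mathbf F_{k-1}(\varphi)\ne0$, and then $F_{k-1}=\mathbf F_{k-1}(\varphi)$. A linear change of $x_{<k}$ makes this series regular. So $\mathbf F_{k-1}$ is regular, and the pair $(e_k,m_{k-1})$ is smallest exactly when $c_{k-1}(\varphi)\ne0$. Since $m_1$ determines $e_1$, we get (1). Substituting $\varphi_\tau$ into $\mathbf F_k$ and $\mathbf W_k$ gives (3).
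\end{proof}

\begin{lem}\label{lem:j}
Let $f$ be singular, $\dim\sing f\le s$, and let $j$ be the least index with $m_j(f)>0$. Then $e_j(f)>0$ and $j\le s+1$.
\end{lem}

\begin{proof}
We use minimal coordinates. Since $F_{j-1}$ is a unit, $e_j=m_j-1$. If $j=n$ then $m_j\ge2$, as $f$ is singular. If $j<n$ then $R_{j+1}$ has at least two roots, all of them $O(|x_{\le j}|)$, so again $m_j\ge2$.

Now regard $x_{<j}$ as parameters. The proof of Lemma \ref{lem:equimult} gives a smooth graph over the space of $x_{<j}$ on which $f$ and its derivatives in $x_j,\dots,x_n$ vanish. This graph lies in $\sing f$, so $j-1\le s$.
\end{proof}

\begin{rmk}\label{rk:surfaces}
Let $n=3$, let $f$ be reduced, and let $x$ be $\nu$-transverse in the sense of \cite{PP24}; generic linear coordinates have this property. Take a minimal $\varphi$ and put $\varphi_\tau=(1-\tau)\id+\tau\varphi$. The family $f\circ\varphi_\tau$ is Zariski equisingular by \cite[Theorem 1.6]{PP26}, and $\varphi_\tau$ is minimal for small $\tau\ne0$. By Lemma \ref{lem:equimult}, $x$ is minimal. So the invariant of \cite{PP26} is $(m_3,m_2,e_2+1,m_1)$. Condition (i) of Theorem \ref{thm:main}, applied to $f(x_1,x_2+bx_3,x_3,t)$, gives $\nu$-transverse Zariski equisingularity. For an isolated surface singularity $e_1=\mu^3+\mu^2+2k+3\varphi-1$, in the notation of \cite[Proposition 3.1]{PP26}.
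\end{rmk}

\section{Discriminants of nearby functions}\label{sec:nearby}

The coordinates that are minimal for $f_t$ depend on $t$. To compare their towers we work on a fixed polydisc.

Fix a germ $f$ in minimal coordinates, with tower $F_k,W_k$ and numbers $m_k,e_k$. Choose small radii $r_n\gg\dots\gg r_1$ and let $\Pi_k=\{|x_i|\le r_i,\ i\le k\}$. We may assume that $F_k/W_k$ is holomorphic and nowhere zero near $\Pi_k$, and that over $\Pi_{k-1}$ all roots of $W_k$ lie in $|x_k|<r_k$.

Let $\B$ be the set of functions $g$ holomorphic near $\Pi_n$ with $\sup_{\Pi_n}|g-f|<\varepsilon$. For $g\in\B$ put $F_n^g=g$. Let $W_k^g$ be the monic polynomial in $x_k$ whose roots are the zeros of $F_k^g$ in $|x_k|<r_k$, and let
$$F_{k-1}^g=D^{e_k+1}(W_k^g).$$
Here $e_k$ is the excess of $f$, not that of $g$. By Rouch\'e's theorem and Cauchy's formula we can fix $\varepsilon$ so small that all $W_k^g$ are defined over $\Pi_{k-1}$ and have degree $m_k$, and that $F_0^g\ne0$. They depend continuously on $g$, and holomorphically on any holomorphic parameter in $g$.

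We say that $g$ is \emph{exact at level $k$} if $D^i(W_k^g)\equiv0$ for all $i\le e_k$, and \emph{exact} if this holds at all levels. These conditions pass to uniform limits in $\B$.

\begin{lem}\label{lem:compare}
Let $g\in\B$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $g$ is exact at all levels $>k$, and let $q$ be an interior point of $\Pi_n$. Then the $k$-th term of the tower of the germ $(g,q)$, in the coordinates $x-q$, is defined and divides $F_k^g$. The $k$-th excess of this tower is at most $e_k$. If it equals $e_k$, then $g$ is exact at level $k$.
\item $M(g;x)=M(f)$ if and only if $g$ is exact and $W_k^g(0,x_k)=x_k^{m_k}$ for all $k$.
\item Let $g_t\in\B$ be an analytic family over a ball $U\ni0$, with $g_0=f\circ\varphi$ and $\varphi$ minimal. If it is Zariski equisingular at $t=0$, then $M(g_t;x)=M(f)$ for all $t\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that the $k$-th term $G$ divides $W=W_k^g$ at $q$, as it does for $k=n$. Then $G$ is regular, $G_{red}$ divides $W_{red}$, and $G/G_{red}$ divides $W/W_{red}$. Since $D^{e_k+1}(W)\not\equiv0$, the degree of $W/W_{red}$ is at most $e_k$, with equality if and only if $g$ is exact at level $k$. In that case $F_{k-1}^g$ is a constant multiple of the discriminant of $W_{red}$, so the discriminant of $G_{red}$ divides it. We conclude by descending induction.

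(b) Under either condition, descending induction shows that the germs of $F_k^g$ and $W_k^g$ at the origin form the tower of $g$. The other condition follows.

(c) The tower of the family restricts to that of $g_0$, so it has the numbers $M(f)$ and consists of the germs of $F_k^{g_t}$ and $W_k^{g_t}$. By Lemma \ref{lem:equimult} and Proposition \ref{prop:minimal}(2), the conditions in (b) hold for small $t$. They are analytic identities in $t$, so they hold on $U$.
\end{proof}

The next proposition is the reason why the excesses $e_k$ with $k\ge s+2$ can be ignored. It says that no deformation splits a multiple factor of these discriminants.

\begin{prop}\label{prop:exact}
Suppose that $f$ is singular and that $x_{\le s}:(\sing f,0)\to(\C^s,0)$ is finite. Then every $g\in\B$ is exact at all levels $k\ge s+2$.
\end{prop}

\begin{proof}
Let $J$ be the Jacobian ideal of $f$. The ring $\C\{x\}/J^2$ is finite over $\C\{x_{\le s}\}$. So $J^2$ contains a non-zero series $c(x_{\le s+1})$.

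Put $h=g-f$. By Tougeron's lemma \cite{To} the family $f+\tau ch$ is analytically trivial. We recall the argument. Write $ch=\nabla f^{\,\top}\Gamma\,\nabla f$ with an analytic matrix $\Gamma$. For a square matrix $E$, Taylor's formula gives
$$f(x+E\nabla f)=f+\nabla f^{\,\top}\bigl(E+E^\top Q(x,E)E\bigr)\nabla f$$
with $Q$ analytic. The implicit function theorem solves $E+E^\top QE=\tau\Gamma$ with $E(x,0)=0$. Thus $f+\tau ch=f\circ\varphi_\tau$, where $\varphi_\tau=x+E\nabla f$ fixes the origin and $\varphi_0=\id$.

For $|t|\le1$ let $\widetilde W_k(x_{\le k},t)=W_k^{f+th}$. If $k\ge s+2$ then $c$ does not involve $x_k$. So the substitution $t=\tau c$ commutes with Weierstrass preparation in $x_k$ and with each $D^i$. By Proposition \ref{prop:minimal}(3) and descending induction, $\widetilde W_k(x_{\le k},\tau c)$ is the $k$-th Weierstrass polynomial of the family $f\circ\varphi_\tau$, and
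$$D^i(\widetilde W_k)(x_{<k},\tau c)\equiv0\qquad\text{for } i\le e_k,\ k\ge s+2.$$
The map $(x_{<k},\tau)\mapsto(x_{<k},\tau c)$ is open where $c\ne0$. Hence $D^i(\widetilde W_k)$ vanishes identically, and we put $t=1$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $f_0$ is nonsingular, all the statements hold trivially. Suppose that it is singular. Call a system of coordinates \emph{$s$-good} if it is minimal for $f_0$ and, in case $s\le n-2$, the map $x_{\le s}$ is finite on $\sing f_0$. A generic system is $s$-good. Fix an $s$-good system and apply Section \ref{sec:nearby} to $f_0$. Choose a ball $U$ such that $f$ is holomorphic near $\Pi_n\times\overline U$ and $|f_t-f_0|<\varepsilon/2$ on this set. If $\varphi$ is close enough to the identity, then it is minimal for $f_0$ and $f_t\circ\varphi\in\B$ for all $t\in U$.

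We first prove the semicontinuity. Fix $t\in U$, take such a $\varphi$ that is also minimal for $f_t$, and put $g=f_t\circ\varphi$. By Proposition \ref{prop:exact}, $g$ is exact at the levels $\ge s+2$; for $s=n-1$ there are no such levels. We apply Lemma \ref{lem:compare}(a) at the origin for $k=s+1,s,\dots$ in turn. It gives
$$(e_{s+1},\dots,e_1)(f_t)\le(e_{s+1},\dots,e_1)(f_0),$$
and it shows that $g$ is exact if equality holds.

Suppose (iv), and shrink $U$ so that equality holds on $U$. Let $j$ be the index of Lemma \ref{lem:j} for $f_0$. Since $j\le s+1$, we have $e_j(f_t)=e_j(f_0)>0$. So the $j$-th term of the tower of $g$ is not a unit, and neither are the terms above it. By Lemma \ref{lem:compare}(a), $F_k^g(0)=0$ for $k\ge j$. Letting $\varphi$ tend to the identity, we find that for each $t\in U$ the function $f_t$ is exact and $F_k^{f_t}(0)=0$ for $k\ge j$. By exactness the $F_k^{f_t}$ form the tower of the family. They are regular, and they are units for $k<j$. Thus (iv) implies that the family is Zariski equisingular in every $s$-good system. In particular (iv) implies (ii).

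Suppose (ii). Given $t_1\in U$, choose $\varphi$ close to the identity and minimal for $f_{t_1}$, such that the family $f_t\circ\varphi$ is Zariski equisingular. By Lemma \ref{lem:compare}(c), $M(f_{t_1})=M(f_{t_1}\circ\varphi;x)=M(f_0)$. This is (iii).

Finally, (iii) implies (iv), both for the given $s$ and for $s=n-1$. Every minimal system is $(n-1)$-good, so (iii) implies (i). By Proposition \ref{prop:minimal}(1), (i) implies (ii).
\end{proof}

Corollary \ref{cor:isolated} is the case $s=0$.

\section{The number of invariants}\label{sec:optimal}

\begin{lem}\label{lem:susp}
Let $h(x_{<n})\ne0$ have multiplicity at least $2$. Then $e_k(h+x_n^2)=e_k(h)$ for $k<n$.
\end{lem}

\begin{proof}
Let $\varphi$ be minimal for $f=h+x_n^2$. Then so is $\varphi_\tau=(1-\tau)\id+\tau\varphi$ for small $\tau\ne0$. The Weierstrass polynomial of $f\circ\varphi_\tau$ has the form $H=y^2+h_\tau(x_{<n})$, where $y=x_n-c(x_{<n},\tau)$, $c(0,\tau)\equiv0$ and $h_0=h$. Its discriminant is $-4h_\tau$. The family $H$ is trivial, so in the coordinates $x_{<n},y$ we have
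$$\pd_\tau H\in(H)+(x_{<n},y)(\pd_{x_1}H,\dots,\pd_{x_{n-1}}H,\pd_yH).$$
Putting $y=0$ gives $\pd_\tau h_\tau\in(h_\tau)+(x_{<n})(\pd_{x_1}h_\tau,\dots,\pd_{x_{n-1}}h_\tau)$. Integration of the corresponding vector field shows that $h_\tau$ is isomorphic to $h$. We conclude by Proposition \ref{prop:minimal}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
For a sequence $a=(a_0,\dots,a_s)$ of positive integers put
$$g_a=\sum_{i=0}^s u_0^{a_0}\cdots u_{i-1}^{a_{i-1}}u_i^{a_i+1},\qquad f_a=g_a+y_1^2+\dots+y_{n-s-1}^2 .$$
Then $\dim\sing f_a\le s$. If $s\ge1$ and $a'=(a_1,\dots,a_s)$, then $g_a=u_0^{a_0}(u_0+g_{a'})$. Its reduced form is $(u_0+g_{a'}/2)^2-g_{a'}^2/4$. The lower excesses of a germ depend only on its reduced form. So by Lemma \ref{lem:susp} the excesses of a power $g_a^p$ are $p(a_0+1)-2$, followed by those of $g_{a'}^2$. Hence
$$(e_{s+1},\dots,e_1)(f_a)=(a_0-1,\,2a_1,\dots,2a_{s-1},\,2a_s+1).$$
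If $s=0$ then $e_1(f_a)=a_0$. In both cases the excesses determine $a$.

Let $b<a$ lexicographically. Each monomial of $g_a$ is divisible by a monomial of $g_b$. So for small $t\ne0$, $g_a+tg_b$ is a combination of the $s+1$ monomials of $g_b$ whose coefficients are units. These units can be absorbed by multiplying $u_0,\dots,u_s$ in turn by suitable units. Thus $f_a+tf_b$ is isomorphic to $f_b$. By Theorem \ref{thm:main} this family is not generically Zariski equisingular, and therefore $I(f_b)<I(f_a)$.

So $a\mapsto I(f_a)$ embeds the ordinal $\omega^{s+1}$ into $\omega^r$, and $r\ge s+1$.
\end{proof}

\section{Equisingularity along a subspace}\label{sec:dt}

\subsection{Dimensionality type and transverse slices}
The \emph{dimensionality type} $\dt(V,p)$ of a reduced hypersurface $V\subset\C^N$ at $p$ is the number of non-empty discriminant loci obtained by successive generic projections \cite{Z79}. Zariski takes projections with indeterminate coefficients. By the proof of Proposition \ref{prop:minimal}, $\dt(V,p)$ is the number of indices $k<N$ with $m_k(V,p)>0$. The inequality in the next lemma is Hironaka's semicontinuity theorem \cite{Hi}.

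\begin{lem}\label{lem:dt}
Let $F_k$ be the tower of $V=f^{-1}(0)$ in minimal coordinates at $0$. For $p\in V$ near $0$ we have $\dt(V,p)\le\dt(V,0)$. If equality holds, then every $F_k$ that is not a unit vanishes at $p$.
\end{lem}

\begin{proof}
We use Section \ref{sec:nearby}, with $p$ interior to the polydisc. Take a polynomial map $\chi$ close to the identity, $\chi(0)=0$, such that $\chi-\chi(p)$ is a minimal system for $(V,p)$. Then $g=f\circ\chi^{-1}$ lies in $\B$, and it is exact by Lemma \ref{lem:compare}(b). Apply Lemma \ref{lem:compare}(a) at $q=\chi(p)$. If $m_k=0$ then $F_k^g$ has no zeros, and the inequality follows. In case of equality, $F_k^g(q)=0$ whenever $m_k>0$. Now let $\chi$ tend to the identity.
\end{proof}

Let $V\subset\C^{n+l}$ be the total space of a family. A \emph{slice} is the restriction of $f$ to a germ of $n$-dimensional submanifold transverse to $T$, that is, to a graph $t=h(x)$. Call a system $(\tau_1,\dots,\tau_l,y_1,\dots,y_n)$ at $p\in T$ \emph{adapted} if it is minimal for $(V,p)$ and $T=\{y=0\}$. A generic system becomes adapted when suitable functions of $\tau$ are subtracted from the $y_i$, since this does not change the numbers of the tower. By Proposition \ref{prop:minimal}(1), an adapted system stays adapted after a generic change of $y$. The tower of $(V,p)$ in an adapted system begins with the tower of the family of slices $\tau=\mathrm{const}$.

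\begin{lem}\label{lem:adapted}
If $\dt V$ is constant along $T$ near $p$, then the slices $\tau=\mathrm{const}$ of any adapted system at $p$ form a generically Zariski equisingular family. Conversely, if they form such a family, then $\dt(V,p)$ is the dimensionality type of the slice $\tau=0$.
\end{lem}

\begin{proof}
In the first case, Lemma \ref{lem:dt} shows that each term of the tower is a unit or vanishes on $T$. The term obtained after $n$ projections is a non-zero function of $\tau$, so it is a unit. This is Definition \ref{def:ZE}, and the same holds after a generic change of $y$.

In the second case, after a generic change of $y$ the family is Zariski equisingular and $y$ is minimal for the slice $\tau=0$. The two towers then have the same number of non-units.
\end{proof}

\subsection{The case $n\le4$}

\begin{prop}\label{prop:slices}
Let $n\le4$ and let $f_t$ be generically Zariski equisingular, with $f_0$ reduced. Then $M(f(x,h(x)))=M(f_0)$ for every analytic map $h:(\C^n,0)\to(\C^l,0)$.
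\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:dt}(1)]
Suppose that $M(f_t)$ is constant. By Proposition \ref{prop:slices}, all slices at all points $p\in T$ near $0$ have the multiplicity sequence $M(f_0)$. By Theorem \ref{thm:main} and Lemma \ref{lem:adapted}, $\dt(V,p)$ is the dimensionality type of $f_0$.

Conversely, let $\dt V$ be constant along $T$. By Lemma \ref{lem:adapted} the slices of an adapted system form a generically Zariski equisingular family. Its members are reduced, because $f$ is. The $f_t$ are slices of this family, so $M(f_t)$ is constant by Proposition \ref{prop:slices}.
\end{proof}

To prove Proposition \ref{prop:slices} we tilt the slice by a parameter $b$ and follow the roots of the successive discriminants. We use variables $X=(x_1,x_2,x_3)$, $a=(a_1,a_2,a_3)$ and $t,b\in\C$. The roots will satisfy the following equations of Burgers type:
\begin{align}
\pd_b\zeta&=\zeta\,\pd_t\zeta,\label{eq:E0}\\
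\pd_b\eta&=-\pd_{a_3}\eta\,\pd_t\eta,\label{eq:E1}\\
\pd_bY&=-\pd_{a_2}Y\,\pd_t\beta-\pd_{a_3}Y\,\pd_t\gamma,\qquad Y=(\beta,\gamma).\label{eq:E2}
\end{align}
Each has the form $\pd_bu=Q(u,u)$, where $Q$ is bilinear and involves derivatives in $t$ and $a$ only. The value of $u$ at $b=0$ is denoted by $u^0$.

\begin{lem}\label{lem:formal}
Let $u,v$ be solutions of such an equation that are formal power series in $b^{1/N}$, with coefficients holomorphic on a polydisc $\Omega'$.
\begin{enumerate}
\item Only integer powers of $b$ occur, and $u^0=v^0$ implies $u=v$.
\item Let $\Omega\supset\Omega'$ be a polydisc centred at the origin, with coordinates $(\sigma,t,a)$. Suppose that $u^0,v^0$ extend to $\Omega$ and are divisible by $\sigma$, and that $u^0-v^0$ is divisible by $\sigma^m$. Then all coefficients extend to $\Omega$, and $u-v\equiv u^0-v^0\bmod\sigma^{m+1}$.
\end{enumerate}
\end{lem}

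\begin{proof}
If $u=\sum u_\rho b^\rho$, then $\rho u_\rho=\sum_{\lambda+\mu=\rho-1}Q(u_\lambda,u_\mu)$. This gives (1), and it shows in (2) that all coefficients extend and are divisible by $\sigma$. The congruence follows by induction on $\rho$ from $Q(u,u)-Q(v,v)=Q(u-v,u)+Q(v,u-v)$.
\end{proof}

Consider the following property of a reduced hypersurface $\DD$ in the space of $(X,t,a,b)$. A tangency of this kind underlies the key lemma of Brian\c con--Henry and Teissier, \cite[Lemme 3.7]{BH} and \cite{T82}.
\begin{itemize}
\item[$(*)$] At each smooth point of $\DD$ there is $z\in\C$ such that the vectors $\pd_{a_i}-z\pd_{x_i}$, $i=1,2,3$, and $\pd_b-z\pd_t$ are tangent to $\DD$.
\end{itemize}
If $(*)$ holds and $x_3=\eta$ is an analytic sheet of $\DD$, then $z=-\pd_{a_3}\eta$, and $\eta$ satisfies \eqref{eq:E1}.

\begin{lem}\label{lem:singular}
Suppose that $\DD$ satisfies $(*)$. Let $(x_2,x_3)=Y(w)$, $w=(x_1,t,a,b)$, be an analytic graph contained in the singular locus of $\DD$. Then $Y=(\beta,\gamma)$ satisfies \eqref{eq:E2}.
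\end{lem}

\begin{proof}
Put $L=\pd_b+(\pd_t\beta)\pd_{a_2}+(\pd_t\gamma)\pd_{a_3}$. We must show that $LY=0$, and we may work near a generic $w$. The hypothesis and the conclusion are unchanged if the same linear change is applied to $(x_2,x_3)$ and to $(a_2,a_3)$. So we may assume that the $x_3$-axis is transverse to $\DD$. Put $\xi=x_2-\beta$. By the Puiseux theorem with parameter, $\DD$ is a union of at least two sheets
$$G_i=x_3-\gamma-U_i(\xi,w)=0,\qquad U_i\in\xi\,\C\{\xi^{1/N},w\},$$
and $U_1-U_2$ is $\xi^\rho$ times a unit, with $\rho\ge1$.

Write $U_i'=\pd_\xi U_i$. For any derivative $\pd$ in the variables $w$ we have $\pd G_i=-\pd\gamma-\pd U_i+U_i'\pd\beta$. On the $i$-th sheet the number $z$ in $(*)$ is $z_i=\pd_{a_3}G_i$. Thus $z_i$ is bounded and $z_1-z_2=O(\xi^{\rho-1})$. Moreover $(*)$ gives
$$LG_i=z_i(\pd_tG_i-U_i'\pd_t\beta+\pd_t\gamma)=-z_i\pd_tU_i,$$
that is,
\begin{equation}\label{eq:L}
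U_i'\,L\beta-L\gamma=LU_i-z_i\pd_tU_i .
\end{equation}
Subtract the equations for $i=1,2$. The right-hand side is then $O(\xi^\rho)$, because $\pd_tU_2=O(\xi)$. The left-hand side is $\xi^{\rho-1}L\beta$ times a unit. So $L\beta=0$. Letting $\xi\to0$ in \eqref{eq:L} gives $L\gamma=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slices}]
If the statement holds for $h$ and for all families, then $f(x,t+h(x))$ again has constant multiplicity sequence. So the maps $h$ for which it holds are closed under addition. We may therefore assume that $l=1$ and $dh(0)\ne0$. By equimultiplicity, $f(x,h(x))$ has the same initial form as $f_0$, so it is non-zero. Choose coordinates that are minimal for both germs, with $\pd_{x_n}h(0)\ne0$. Replacing $x_n$ by $h$ changes the first discriminants only by units. So we may assume that $h=x_n$, and it remains to show that
\begin{equation}\label{eq:goal}
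M(f(x,x_n);x)=M(f_0).
\end{equation}
We write the proof for $n=4$. For $n<4$ the last steps are omitted.

Let $x=(X,z)$, and consider the family with parameters $(t,a,b)$
$$g=f(X+az,\,z,\,t+bz).$$
Let $F_k,R_k$ be its tower. By Theorem \ref{thm:main} the family $g^0=g|_{b=0}$ is Zariski equisingular in the coordinates $x$. Let $F_k^0,R_k^0$ be its tower, and let $m_k=m_k(f_0)$. We claim that for $k=4,3,2,1$
\begin{equation}\label{eq:claim}
F_k|_{b=0}=F_k^0,\qquad F_k\equiv F_k^0\bmod(x_{<k},\,x_k^{m_k+1}).
\end{equation}

The claim implies \eqref{eq:goal}. Indeed, put $t=0$ and $a=0$. Then $g\in\C[b][[x]]$, and the first non-zero coefficient of each $F_k(0,x_k)$ is a constant. By descending induction all $F_k$ and $W_k$ have coefficients in $\C[b]$. Setting $b=1$ gives the tower of $f(x,x_4)$, with the numbers $M(f_0)$.

Suppose that \eqref{eq:claim} holds for $k+1$. To get the equality for $k$ it suffices to show that $F_k|_{b=0}\ne0$, and then $R_{k+1}|_{b=0}=R_{k+1}^0$. For the congruence put $x_{<k}=0$ and $x_k=\sigma^N$. By Lemma \ref{lem:equimult} and the Puiseux theorem, the roots of $R_{k+1}^0$ are holomorphic on a polydisc $\Omega$ in $(\sigma,t,a)$ and divisible by $\sigma$. Each difference of two roots is some $\sigma^m$ times a unit. Over a small polydisc $\Omega'\subset\Omega\setminus\{\sigma=0\}$ these roots extend to simple roots of $R_{k+1}$, analytic in $b$. It suffices to show that each difference is congruent to its value at $b=0$ modulo the corresponding $\sigma^{m+1}$. The congruence in \eqref{eq:claim} then follows by taking the product.

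\smallskip
\emph{The cases $k=4,3$.} For $k=4$ the claim holds because $f\in(x)^{m_4}$. Next, $F_3|_{b=0}\ne0$ because $f_0$ is reduced. Since $\pd_bg=z\pd_tg$, the simple roots $z=\zeta$ of $g$ satisfy \eqref{eq:E0}, and Lemma \ref{lem:formal}(2) applies.

\smallskip
\emph{The case $k=2$.} We first check that $\DD=\{R_3=0\}$ satisfies $(*)$. Near a generic point of $\DD$, $g$ has a multiple root $z$ that is analytic on $\DD$. Let $\omega$ be the differential of $g$ in $(X,t,a,b)$, with $z$ fixed. It annihilates the four vectors of $(*)$. It also vanishes on the tangent space of $\DD$, because $g=\pd_zg=0$ along $\DD$. This proves $(*)$ if $\omega\ne0$. If $\omega=0$, then $(X+az,z,t+bz)$ is a singular point of $f^{-1}(0)$. Translations along the four vectors do not move this point, so they stay in $\DD$. Since $z$ is bounded, $(*)$ extends by continuity to all smooth points.

Near a generic point of $\{b=0\}$ the roots of $R_3$ are convergent series in a root of $b$, and they satisfy \eqref{eq:E1}. By Lemma \ref{lem:formal}(1) they remain distinct for $b=0$. So $F_2|_{b=0}\ne0$. Lemma \ref{lem:formal}(2), applied to \eqref{eq:E1}, gives the congruence.

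\smallskip
\emph{The case $k=1$.} Put $x_1=\sigma^N$. For a suitable $\Omega'$ the roots $\beta$ of $R_2$ are convergent series in a root of $b$. For each of them we may also choose a multiple root $\gamma$ of $R_3(x_1,\beta,\cdot)$ of the same form. Call $\beta$ \emph{singular} if the graph of $(\beta,\gamma)$ lies in the singular locus of $\DD$, and \emph{polar} otherwise.

Let $\beta$ be polar. At a generic point of the graph, $\DD$ is smooth and tangent to $\pd_{x_3}$, so its tangent hyperplane is $dx_2=d\beta$. By $(*)$,
$$\pd_{a_3}\beta=0,\qquad\pd_b\beta=-\pd_{a_2}\beta\,\pd_t\beta .$$
Thus $(\beta,\tilde\gamma)$ satisfies the first component of \eqref{eq:E2} for any $\tilde\gamma$. The second component can be solved recursively for a formal power series $\tilde\gamma$ in $b$. So $\beta$ is the first component of a solution of \eqref{eq:E2} whose second component has any prescribed value at $b=0$.

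Let $\beta$ be singular. Then $(\beta,\gamma)$ solves \eqref{eq:E2} by Lemma \ref{lem:singular}. To control $\gamma^0$ we use the family $g^0(x_1,x_2-cx_3,x_3,z)$, with one more parameter $c$. It is Zariski equisingular by Theorem \ref{thm:main}. So, for suitable $N$ and $\Omega$, the roots $B_i(\sigma,t,a,c)$ of its polynomial $R_2$ are holomorphic on $\Omega$ for small $c$ and divisible by $\sigma$, and their differences are powers of $\sigma$ times units. The point $(x_1,\beta^0,\gamma^0)$ is singular on $R_3^0=0$. Hence $\beta^0+c\gamma^0$ is one of the $B_i$. It follows that $\gamma^0$ extends to $\Omega$ and is divisible by $\sigma$. It also follows that, for two singular roots $\beta_1,\beta_2$, every power of $\sigma$ dividing $\beta_1^0-\beta_2^0$ divides $\gamma_1^0-\gamma_2^0$.

Now let $\beta_1,\beta_2$ be any two roots. They are the first components of solutions $Y_1,Y_2$ of \eqref{eq:E2} such that the $Y_i^0$ are holomorphic on $\Omega$ and divisible by $\sigma$, and every power of $\sigma$ dividing $\beta_1^0-\beta_2^0$ divides $Y_1^0-Y_2^0$. Indeed, for a polar root we prescribe the value $\gamma^0$ of the other root if that one is singular, and the value $0$ otherwise. By Lemma \ref{lem:formal}(1), $\beta_1^0=\beta_2^0$ implies $\beta_1=\beta_2$. So $F_1|_{b=0}\ne0$. Lemma \ref{lem:formal}(2) gives the congruence.
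\end{proof}

\subsection{The case $n\ge5$}
Denote the first five coordinates of $\C^n$ by $p,q,u,v,z$, and put
$$\Phi(x,t)=z(z-p)\,u(u-p^3)(u-tp^3)\,v(v-q^3)(v-tq^3)+\sum_{i=1}^nx_i^{100000}.$$
For every $t$ the singularity at the origin is isolated, since the top degree forms of the partial derivatives have no common zero other than $0$. The modulus $t$ occurs both on $\{z=0\}$ and on $\{z=p\}$, and the first projection superimposes these two hyperplanes. We show that the lower discriminants detect whether the two values of the modulus agree to first order.

\begin{prop}\label{prop:example}
Let $h\in\C\{x,\tau\}$, $\tau\in\C$, satisfy $h(0,0)\ne0$, $d_xh(0,0)=0$ and $d_xh(0,\tau)\not\equiv0$. Then the family $\Phi(x,h(x,\tau))$ is not generically Zariski equisingular.
\end{prop}

\begin{proof}
Suppose that it is, and take minimal coordinates $y$. Restrict the tower to $y_1=\dots=y_{n-5}=0$, and renumber the remaining coordinates as $y_1,\dots,y_5$. We obtain Weierstrass polynomials $R_5,\dots,R_2$. For $k\ge3$ the roots of $R_k$ are simple outside $R_{k-1}=0$. By Lemma \ref{lem:equimult} the discriminant of $R_2$ is a power of $y_1$ times a unit.

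We may impose non-empty open conditions on the linear part of $y$. We assume that $p,q,u,v,z$ are coordinates on our copy of $\C^5$, and that
$$\kappa(\tau)=\pd_{y_5}h(0,\tau)/h(0,\tau)$$
is not identically zero. Note that $\kappa(0)=0$. For a function $\psi$ on $\C^5$ let $\psi_1,\psi_2$ be its restrictions to $\{z=0\}$ and $\{z=p\}$, regarded as functions of $y_{\le4}$. We assume that $p_1,q_2,u_1,v_2$ are coordinates on $\C^4$. This holds for the projection along the $z$-axis, hence for a generic one. Finally, choosing the kernels of the projections one after another, we assume that each hypersurface of $\C^k$ considered below is transverse to the $y_k$-axis.

\smallskip
\emph{Step 1: approximate sheets.} Call an analytic graph $y_k=\alpha(y_{<k},\tau)$, with $\alpha(0,\tau)\equiv0$, \emph{$K$-close} if $R_k(y_{<k},\cdot,\tau)$ has a root at distance $O(|y_{<k}|^K)$ from $\alpha$, uniformly in $\tau$. Let $k\ge3$ and let $\alpha,\alpha'$ be $K$-close. Suppose that $\alpha-\alpha'$ is regular of order $m\le K/10$ in $y_{k-1}$ and vanishes on such a graph $y_{k-1}=\beta$. We claim that $\beta$ is $K/(10m)$-close.

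Fix $(y_{<k-1},\tau)$ with $r=|y_{<k-1}|>0$ small, and put $\delta=r^{K/(10m)}\le r$. Suppose that $R_{k-1}$ has no root in the disc $|y_{k-1}-\beta|<2\delta$. On this disc the roots $\xi_i$ of $R_k$ are holomorphic, and $0<|\xi_i-\xi_j|<1$ for $i\ne j$. Let $E$ be the concentric closed disc of radius $\delta$. The union of the graphs of $\alpha$ and $\alpha'$ over $E$ is connected, and it is covered by the closed tubes $|y_k-\xi_i|\le Cr^K$. If two tubes meet, then Harnack's inequality for $-\log|\xi_i-\xi_j|$ gives $|\xi_i-\xi_j|\le(2Cr^K)^{1/9}$ on all of $E$. By connectedness, $\alpha-\alpha'=O(r^{K/9})$ on $E$. But $\alpha-\alpha'$ is a unit times a monic polynomial of degree $m$. So its maximum on $E$ is at least $c\delta^m=cr^{K/10}$, with $c>0$ fixed. For small $r$ this is a contradiction, and the claim follows.

\smallskip
\emph{Step 2: three surfaces.} The family has multiplicity $8$. So the zero sets of the eight smooth factors of the product in $\Phi(x,h)$ are $12500$-close graphs. Consider the following surfaces in $\C^4$:
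\begin{gather*}
S_0=\{u_1=0,\ v_2=0\},\qquad S_1=\{u_1=p_1^3,\ v_2=q_2^3\},\\
S_2=\{u_1=h_1p_1^3,\ v_2=h_2q_2^3\}.
\end{gather*}
Each of the six equations defines the projection of the intersection of two of the eight graphs. By Step 1 with $m=1$, these six hypersurfaces are $1250$-close. By Step 1 again, the projections of the $S_i$ to $\C^3$ are $125$-close graphs $y_3=\alpha_i(y_1,y_2,\tau)$.

\smallskip
\emph{Step 3: two curves.} Let $P,Q$ be the functions of $(y_1,y_2)$ that agree with $p_1,q_2$ on $S_0$. Then
$$y_3-\alpha_0\equiv\lambda(P,Q)\,u_1+\mu(P,Q)\,v_2\mod(u_1,v_2)^2 .$$
The differential of the left-hand side is non-zero and annihilates $\pd_{y_4}$, whereas $du_1$ and $dv_2$ do not. So $\lambda$ and $\mu$ are units. Modulo $(P,Q)^5$ we get
$$\alpha_1-\alpha_0\equiv\lambda P^3+\mu Q^3,\qquad
\frac{\alpha_2-\alpha_0}{h_1}\equiv\lambda P^3+\mu Q^3+\mu Q^3\,\frac{h_2-h_1}{h_1},$$
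where $h_1,h_2$ are restricted to $S_0$. The graphs $\{z=0\}$ and $\{z=p\}$ differ by $p_1$ times a unit. Hence the linear part of $(h_2-h_1)/h_1$ is a non-zero constant times $\kappa(\tau)P$.

The plane curves $\alpha_1=\alpha_0$ and $\alpha_2=\alpha_0$ thus have ordinary triple points with the same tangents, which do not depend on $\tau$. Let $y_2=\beta$ and $y_2=\beta'$ be their branches with one given tangent. Along them $P$ and $Q$ have order $1$ in $y_1$, and the $y_2$-derivatives of the two equations have order $2$. Therefore
$$\beta'-\beta=c\,\kappa(\tau)\,y_1^2+O(y_1^3),\qquad c\ne0 .$$

By Step 1 with $m=3$, both branches are $4$-close. The roots of $R_2$ lie in $\C\{y_1^{1/N},\tau\}$. Testing at a generic $\tau$, we see that each branch agrees with one of these roots modulo $y_1^4$. So some difference of roots of $R_2$ equals $c\kappa(\tau)y_1^2+O(y_1^3)$. Since $\kappa(0)=0$ and $\kappa\not\equiv0$, this difference is neither zero nor a power of $y_1^{1/N}$ times a unit. This contradicts the Puiseux theorem with parameter.
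\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dt}(2)]
The integer $e_1(\Phi(\cdot,t))$ and the dimensionality type of $\Phi^{-1}(0)$ at $(0,t)$ are upper semicontinuous in $t$. So both are constant near some $t_0\ne0$. The family $\Phi(x,t_0+t)$ then has constant dimensionality type along $T$ and satisfies the conditions of Theorem \ref{thm:main}.

The family $\Phi(x,t_0+\tau(1+x_1))$ has the same total space, up to an isomorphism preserving $T$. So its dimensionality type is constant along $T$. By Proposition \ref{prop:example} it is not generically Zariski equisingular.

The family $\Phi(x,t_0+\tau^2)$ has constant $e_1$. Suppose that its dimensionality type were constant along $T$. The slices of an adapted system are graphs $\tau=\theta(x,\tau')$, which we parameterize so that $\theta(0,\tau')=\tau'$. We can choose the system so that $d_x\theta(0,0)\ne0$. By Lemma \ref{lem:adapted} and Theorem \ref{thm:main}, the family $\Phi(x,h)$ with $h=t_0+\theta^2$ is generically Zariski equisingular. But $d_xh(0,\tau')=2\tau'\,d_x\theta(0,\tau')$, and this contradicts Proposition \ref{prop:example}.

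Finally, any invariant of the members that is constant in $\Phi(x,t_0+t)$ is also constant in $\Phi(x,t_0+\tau^2)$. So it cannot characterize the constancy of the dimensionality type.
\end{proof}

\section*{Appendix. Generalized discriminants}

Let $W$ be a monic polynomial of degree $m$ over a field of characteristic zero, with roots $\xi_1,\dots,\xi_m$. For $1\le i\le m$ put
$$D^i(W)=\sum_{|I|=m-i+1}\ \prod_{\substack{a,b\in I\\ a<b}}(\xi_a-\xi_b)^2,$$
where $I$ runs over subsets of $\{1,\dots,m\}$, and put $D^1(1)=1$. These are universal polynomials in the coefficients of $W$, see \cite[Appendix IV]{Wh}.

Suppose that $W$ has exactly $m-e$ distinct roots. For $i\le e$ every term of $D^i(W)$ vanishes. The non-zero terms of $D^{e+1}(W)$ are those in which $I$ picks each distinct root once. Hence $D^{e+1}(W)$ is the discriminant of $W_{red}$ multiplied by the product of the multiplicities of the roots.

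\end{document}
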